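\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cut}[1]{\|#1\|_{\infty\to 1}}

\title{A short proof of the continuum limit for the semilinear heat equation
on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kaliuzhnyi-Verbovetskyi and
Medvedev on the almost sure convergence of the semilinear heat equation on sparse
$W$-random graphs to a nonlocal diffusion equation. The discrete and the limiting
solutions are compared directly, by means of the maximum principle, one Chernoff bound,
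and one energy estimate. No averaged system, Galerkin scheme, or compactness argument is
used. The mean degree may diverge arbitrarily slowly. The same proof gives convergence
uniformly on bounded time intervals and requires the graphon to be in $L^1$ rather than
in $L^4$.
\end{abstract}

\section{Introduction}

Many processes on networks combine a reaction at each node with diffusion along the
edges. On a graph $\Gamma_n$ with nodes $[n]=\{1,\dots,n\}$ and adjacency matrix
$(\xi_{nij})$, the basic model of this kind is the semilinear heat equation
\begin{equation}\label{heat}
\dot u_{ni}=\frac{1}{d_{ni}}\sum_{j=1}^n \xi_{nij}\,(u_{nj}-u_{ni})+f(u_{ni}),
\qquad i\in[n].
\end{equation}
Below, $\Gamma_n$ is a random graph generated by a graphon $W$ on $I^2$, $I=[0,1]$, and
$d_{ni}$ is the expected degree of node $i$. For large $n$, one would like to replace
\eqref{heat} with the single deterministic equation
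\begin{equation}\label{limit}
\p_t u(x,t)=\frac{1}{G(x)}\int_I W(x,y)\bigl(u(y,t)-u(x,t)\bigr)\,dy+f(u(x,t)),
\end{equation}
where $G(x)=\int_I W(x,y)\,dy$ is the degree function of $W$.

For dense graphs, continuum limits of this type were justified by Medvedev
\cite{Med14a,Med14b}. Kaliuzhnyi-Verbovetskyi and Medvedev \cite{KVM} took up the sparse
graphs with unbounded graphons introduced by Borgs, Chayes, Cohn, and Zhao \cite{BCCZ}.
Their main result \cite[Theorem~2.6]{KVM}\footnote{Statements and numbering refer to the
May 2016 arXiv version of \cite{KVM}.} asserts that, if the mean degree tends to infinity,
then the solutions of \eqref{heat} converge to that of \eqref{limit} in $L^2(0,T;L^2(I))$
almost surely (a.s.). The argument passes through two intermediate problems, an averaged
system and a Galerkin system. The three resulting comparisons use moment estimates,
compactness together with uniqueness of weak solutions, and convergence of kernels in
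$L^4$. This scheme was developed further in \cite{Med19} for nonlinear coupling and edge
densities $n^{-\gamma}$, $\gamma<1/2$.

Later work brought in the cut norm, or the equivalent $\infty\to1$ norm. Adjacency
matrices concentrate in this norm as soon as the mean degree diverges \cite{BCCZ,GV}.
Oliveira and Reis \cite{OR} recognized the relevance of this fact to dynamics and applied
it to interacting diffusions with bounded Lipschitz graphons. Dupuis and Medvedev
\cite{DM} proved continuous dependence on bounded graphons in the cut norm. Closest to
the present paper is the work of Zhang, Scott, and Du \cite{ZSD}, who combine contraction
semigroups, a maximum principle, and the cut norm to obtain limits of reaction-diffusion
equations with $L^1$ graphons. They assume that $f(0)=0$ and that the degree functions of
the graphs and of the limit are uniformly bounded. A bounded degree function is also
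assumed in the study of the $p$-Laplacian on sparse graphs in \cite{EFE}. These results
concern diffusion without the node-dependent factor $1/d_{ni}$ and do not contain the
theorem of \cite{KVM}. Moreover, a uniform bound on the rescaled degrees is not available
here: even for $W\equiv1$, the largest degree is much greater than the mean degree when
the latter is $o(\log n)$.

Our proof uses neither intermediate problems nor estimates of individual degrees. We
multiply each of the equations \eqref{heat} and \eqref{limit} by its own degree function,
subtract, and let the Laplacian of the \emph{random} graph act on the error. This term has
a favorable sign for every realization of $\Gamma_n$ and is discarded. In the remaining
terms, the difference of the kernels and the difference of the degree functions are
integrated against bounded functions. It is therefore enough that the former be small in
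the $\infty\to1$ norm and the latter in $L^1$. The ingredients are known: the
degree-weighted energy and the symmetrization \eqref{sign} are used in \cite{KVM}, where
they are applied to deterministic kernels, and the use of the $\infty\to1$ norm follows
the papers cited above. What we contribute is the way they are combined. Apart from
textbook facts, everything needed is proved below.

In Section~\ref{sec.model}, we describe the model and state the theorem. Its proof has
three steps: the solutions are bounded (Section~\ref{sec.ivp}), the kernels converge
(Section~\ref{sec.kernels}), and the error satisfies an energy estimate
(Section~\ref{sec.limit}). Section~\ref{sec.discussion} records two variants of the model
that are covered by the same proof.

\section{The model}\label{sec.model}

\subsection{The random graph model}

Fix a symmetric measurable function $W:I^2\to[0,\infty]$ and positive numbers $\rho_n$
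with
\begin{equation}\label{rho}
\rho_n\to0,\qquad n\rho_n\to\infty .
\end{equation}
The entries $\xi_{nij}=\xi_{nji}$, $1\le i\le j\le n$, of the adjacency matrix of
$\Gamma_n$ are independent Bernoulli variables with means
\[
p_{nij}=\min\{1,\ \rho_nW(i/n,j/n)\}.
\]
This is the graph $G(W,\rho_n,X_n)$ of \cite{KVM}. The graphs $\Gamma_n$ are defined on
a common probability space, and the dependence between different $n$ is arbitrary.

Let $I_{ni}=((i-1)/n,\,i/n]$ and $d_{ni}=\sum_j p_{nij}$. For $x\in I_{ni}$ and
$y\in I_{nj}$, set
\[
A_n(x,y)=\frac{\xi_{nij}}{\rho_n},\qquad
W_n(x,y)=\frac{p_{nij}}{\rho_n},\qquad
G_n(x)=\int_I W_n(x,z)\,dz=\frac{d_{ni}}{n\rho_n}.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(I)$ or $L^p(I^2)$, and we make three
assumptions.
\begin{description}
\item[A-1)] $W\in L^1(I^2)$, and $W$ is continuous at almost every point of $I^2$.
\item[A-2)] $\int_{I^2}W_n\to\int_{I^2}W$ as $n\to\infty$.
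\item[A-3)] $G\ge\nu$ almost everywhere (a.e.) on $I$ for some $\nu>0$.
\end{description}
Since $\rho_n\to0$, condition \textbf{A-1)} gives
\begin{equation}\label{ae}
W_n(x,y)=\min\Bigl\{\rho_n^{-1},\
W\Bigl(\frac{\lceil nx\rceil}{n},\frac{\lceil ny\rceil}{n}\Bigr)\Bigr\}
\longrightarrow W(x,y)\quad\text{a.e. on } I^2.
\end{equation}

\begin{rem}\label{rem.hyp}
These assumptions follow from conditions \textbf{W-1)}--\textbf{W-4)} of \cite{KVM}.
Indeed, \textbf{W-1)} requires $W$ to be in $L^2(I^2)$ and continuous on $(0,1)^2$,
\textbf{W-2)} contains \textbf{A-2)}, and \textbf{W-3)} contains \textbf{A-3)}. We do not
use the remaining part of \textbf{W-3)}, a uniform approximation of $G$ by Riemann sums,
or \textbf{W-4)}, which includes $W\in L^4(I^2)$.
\end{rem}

\begin{ex}
The power law graphon $W(x,y)=(1-\alpha)^2(xy)^{-\alpha}$ satisfies
\textbf{A-1)}--\textbf{A-3)} for all $0<\alpha<1$. Here
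$G(x)=(1-\alpha)x^{-\alpha}\ge1-\alpha$, and \textbf{A-2)} follows from \eqref{ae} and
$W_n\le W$ by dominated convergence. This graphon is in $L^4(I^2)$ only for $\alpha<1/4$.
\end{ex}

\subsection{The dynamical model}

Let $f:\R\to\R$ be Lipschitz continuous with constant $L$, and let $g\in L^\infty(I)$.
We consider the initial value problems (IVPs) for \eqref{heat} and \eqref{limit} with
\begin{equation}\label{ic}
u_{ni}(0)=n\int_{I_{ni}}g(x)\,dx,\qquad u(\cdot,0)=g .
\end{equation}
If $d_{ni}=0$, then node $i$ is isolated, and the diffusion term in \eqref{heat} is taken
to be zero. Define $u_n(x,t)=u_{ni}(t)$ for $x\in I_{ni}$, and let $g_n=u_n(\cdot,0)$.

For $K\in L^1(I^2)$ and $v\in L^\infty(I)$, put
\[
(\Delta_Kv)(x)=\int_I K(x,y)\bigl(v(y)-v(x)\bigr)\,dy .
\]
After multiplication by $G_n$ and by $G$ respectively, \eqref{heat} and \eqref{limit}
become the following identities in $L^1(I)$:
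\begin{equation}\label{weighted}
G_n\bigl(\p_tu_n-f(u_n)\bigr)=\Delta_{A_n}u_n,\qquad
G\bigl(\p_tu-f(u)\bigr)=\Delta_Wu .
\end{equation}

\subsection{The main result}

\begin{thm}\label{thm.main}
Assume \eqref{rho} and \textbf{A-1)}--\textbf{A-3)}. With probability $1$, for every
Lipschitz continuous $f$, every $g\in L^\infty(I)$, and every $T>0$, the solutions of
\eqref{heat} and \eqref{limit} with the initial data \eqref{ic} satisfy
\[
\lim_{n\to\infty}\ \max_{t\in[0,T]}\|u_n(\cdot,t)-u(\cdot,t)\|_2=0 .
\]
In particular, $\int_0^T\|u_n(\cdot,t)-u(\cdot,t)\|_2^2\,dt\to0$ a.s.
\end{thm}

By Remark~\ref{rem.hyp}, this contains \cite[Theorem~2.6]{KVM}.

\section{The IVPs and an a priori estimate}\label{sec.ivp}

\begin{lem}\label{lem.bound}
Both IVPs have unique solutions, with $u,u_n\in C^1([0,T];L^\infty(I))$. There is a
constant $M$, depending only on $f$, $g$, and $T$, such that for all $n$ and every
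realization of $\Gamma_n$,
\[
\|u(\cdot,t)\|_\infty\le M,\qquad \|u_n(\cdot,t)\|_\infty\le M,\qquad t\in[0,T].
\]
\end{lem}

\begin{proof}
For a.e.\ $x$, the function $W(x,\cdot)/G(x)$ is a probability density. Hence the
right-hand side of \eqref{limit} is a Lipschitz map of $L^\infty(I)$ into itself, with
constant $2+L$. The right-hand side of \eqref{heat} is a Lipschitz map of $\R^n$.
Picard's theorem gives unique global $C^1$ solutions, and $\|u(\cdot,t)\|_\infty$ is
bounded on $[0,T]$ by continuity.

For $u_n$ we use the maximum principle. Let $\kappa=1+L+|f(0)|$ and
$B(t)=(1+\|g\|_\infty)e^{\kappa t}$. It suffices to show that $\max_i|u_{ni}(t)|<B(t)$ for
all $t\ge0$. This holds at $t=0$. If it first fails at $t>0$, then
$\sigma u_{ni}(t)=B(t)$ and $\sigma\dot u_{ni}(t)\ge\dot B(t)=\kappa B(t)$ for some $i$
and some $\sigma\in\{-1,1\}$. At that moment $\sigma(u_{nj}-u_{ni})\le0$ for all $j$, so
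\eqref{heat} yields $\sigma\dot u_{ni}(t)\le|f(0)|+LB(t)<\kappa B(t)$, a contradiction.
\end{proof}

\begin{rem}
In \cite{KVM}, $W\in L^2(I^2)$ and \eqref{limit} is solved in $L^2(I)$. In that case
$W/G\in L^2(I^2)$, so the right-hand side of \eqref{limit} is Lipschitz on $L^2(I)$ as
well. By uniqueness, the $L^2$ solution is the one in Lemma~\ref{lem.bound}.
\end{rem}

\section{Convergence of the kernels}\label{sec.kernels}

For $K\in L^1(I^2)$, let
\[
\cut{K}=\sup_{\|a\|_\infty,\,\|b\|_\infty\le1}\ \int_{I^2}K(x,y)\,a(x)\,b(y)\,dx\,dy
\ \le\ \|K\|_1 .
\]
The next lemma is the only place where probability enters. The union bound in its proof
is standard (cf.~\cite[Lemma~4.1]{GV}, \cite[\S7]{BCCZ}).

\begin{lem}\label{lem.kernels}
With probability $1$,
\[
\varepsilon_n:=\cut{A_n-W}+\|G_n-G\|_1\longrightarrow0 .
\]
\end{lem}

\begin{proof}
We begin with Scheff\'e's argument. Since $0\le(W-W_n)^+\le W$, dominated convergence,
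\eqref{ae}, and \textbf{A-2)} give
\begin{equation}\label{scheffe}
\|W_n-W\|_1=2\int_{I^2}(W-W_n)^++\int_{I^2}(W_n-W)\longrightarrow0 .
\end{equation}
In particular, $m:=\sup_n\|W_n\|_1<\infty$. Because
$\varepsilon_n\le\cut{A_n-W_n}+2\|W_n-W\|_1$, it remains to estimate $\cut{A_n-W_n}$.

The integral defining this norm is a bilinear function of the averages of $a$ and $b$
over the intervals $I_{ni}$, so its maximum is attained when all of them equal $\pm1$.
Thus,
\[
\cut{A_n-W_n}=\frac{1}{n^2\rho_n}\max_{a,b\in\{-1,1\}^n}S_{ab},\qquad
S_{ab}=\sum_{i,j=1}^n a_ib_j(\xi_{nij}-p_{nij}).
\]
For fixed $a$ and $b$, we have $S_{ab}=\sum_{i\le j}c_{ij}(\xi_{nij}-p_{nij})$, where the
terms are independent and $|c_{ij}|\le2$. A Bernoulli variable $\xi$ with mean $p$
satisfies
\[
\E e^{s(\xi-p)}=e^{-sp}\bigl(1+p(e^s-1)\bigr)\le e^{p(e^s-1-s)}\le e^{ps^2},
\qquad |s|\le1 .
\]
Put $\lambda=(n\rho_n)^{-1/2}$, and let $n$ be so large that $\lambda\le1/2$. Since
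$\sum_{i,j}p_{nij}\le mn^2\rho_n$, we obtain
$\E e^{\lambda S_{ab}}\le e^{4\lambda^2mn^2\rho_n}=e^{4mn}$. Markov's inequality, summed
over the $4^n$ pairs $(a,b)$, gives
\[
\P\Bigl(\max_{a,b}\lambda S_{ab}\ge(4m+2)n\Bigr)\le 4^ne^{-2n}.
\]
The right-hand side is summable. By the Borel--Cantelli lemma, a.s.\ for all large $n$,
\[
\cut{A_n-W_n}\le\frac{4m+2}{\sqrt{n\rho_n}},
\]
and this tends to zero by \eqref{rho}.
\end{proof}

\section{The continuum limit}\label{sec.limit}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Fix a realization of $\{\Gamma_n\}$ for which $\varepsilon_n\to0$. This condition does
not involve $f$, $g$, or $T$. Let $\phi=u_n-u$ and $q=\p_tu-f(u)$. By
Lemma~\ref{lem.bound} and \eqref{limit}, we have $|u|\le M$, $|\phi|\le2M$, and
$|q|\le2M$ for $t\in[0,T]$. Subtracting the two equations in \eqref{weighted}, we find
\begin{equation}\label{error}
G_n\,\p_t\phi=\Delta_{A_n}\phi+\Delta_{A_n-W}\,u+(G-G_n)\,q
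+G_n\bigl(f(u_n)-f(u)\bigr).
\end{equation}
Multiply \eqref{error} by $\phi$ and integrate over $I$. The left-hand side becomes
$\frac12\dot H$, where $H(t)=\int_IG_n\phi^2\,dx$. We estimate the four terms on the right
in turn.

Since $A_n$ is symmetric and nonnegative, interchanging $x$ and $y$ shows that
\begin{equation}\label{sign}
\int_I\phi\,\Delta_{A_n}\phi\,dx
=-\frac12\int_{I^2}A_n(x,y)\bigl(\phi(y)-\phi(x)\bigr)^2\,dx\,dy\le0 .
\end{equation}
In the second term, $A_n-W$ is integrated against two functions of the form $a(x)b(y)$,
each with $\|a\|_\infty\|b\|_\infty\le2M^2$:
\begin{equation}\label{product}
\begin{split}
\int_I\phi\,\Delta_{A_n-W}\,u\,dx
&=\int_{I^2}(A_n-W)(x,y)\bigl[\phi(x)\cdot u(y)-\phi(x)u(x)\cdot1\bigr]\,dx\,dy\\
&\le4M^2\cut{A_n-W}.
\end{split}
\end{equation}
The third term is at most $4M^2\|G_n-G\|_1$, and the fourth is at most $LH$. Altogether,
$\dot H\le2LH+8M^2\varepsilon_n$, and Gronwall's inequality yields
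\[
H(t)\le e^{2LT}\bigl(H(0)+8M^2T\varepsilon_n\bigr),\qquad t\in[0,T].
\]
Replacing $G_n$ by $G$ changes each of $H(t)$ and $H(0)$ by at most $4M^2\varepsilon_n$.
Hence, by \textbf{A-3)},
\begin{equation}\label{final}
\nu\max_{t\in[0,T]}\|\phi(\cdot,t)\|_2^2
\le e^{2LT}\Bigl(\int_IG\,(g_n-g)^2\,dx+8M^2(1+T)\,\varepsilon_n\Bigr).
\end{equation}
By the Lebesgue differentiation theorem, $g_n\to g$ a.e., and the integrand in
\eqref{final} is dominated by $4\|g\|_\infty^2G\in L^1(I)$. The right-hand side of
\eqref{final} therefore tends to zero.
\end{proof}

\section{Discussion}\label{sec.discussion}

The estimate \eqref{final} is deterministic, and the graph enters it only through
$\varepsilon_n$. This makes it easy to change the model, as the two variants below show.
On the other hand, \eqref{product} uses the linearity of the coupling, and we do not
address the nonlinear coupling outlined in \cite[\S6]{KVM}.

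\subsection{Scaling by the actual degree}

Theorem~\ref{thm.main} remains true if $d_{ni}$ in \eqref{heat} is replaced by the actual
degree $\sum_j\xi_{nij}$. The proof of Lemma~\ref{lem.bound} is unaffected, and
\eqref{weighted} holds with $G_n(x)=\int_IA_n(x,y)\,dy$. Taking
$a=\operatorname{sign}(G_n-G)$ and $b=1$ in the definition of the norm, we see that
$\|G_n-G\|_1\le\cut{A_n-W}$. So $\varepsilon_n\to0$ a.s., and Section~\ref{sec.limit}
applies as it stands.

\subsection{Graphons without continuity}

Continuity of $W$ and condition \textbf{A-2)} serve only to prove \eqref{scheffe}. Both
can be dropped if the edge probabilities are defined through cell averages,
\[
p_{nij}=\min\Bigl\{1,\ \rho_nn^2\int_{I_{ni}\times I_{nj}}W(x,y)\,dx\,dy\Bigr\}.
\]
In this case $W_n\to W$ a.e.\ by the Lebesgue differentiation theorem, and
$\int_{I^2}W_n\le\int_{I^2}W$, so \eqref{scheffe} still holds. For these graphs, the
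conclusion of Theorem~\ref{thm.main} is valid for every symmetric nonnegative
$W\in L^1(I^2)$ satisfying \textbf{A-3)}.

\begin{thebibliography}{10}

\bibitem{BCCZ}
C.~Borgs, J.~T. Chayes, H.~Cohn, and Y.~Zhao, \emph{An $L^p$ theory of sparse graph
convergence I: limits, sparse random graph models, and power law distributions},
Trans. Amer. Math. Soc. \textbf{372} (2019), 3019--3062; arXiv:1401.2906.

\bibitem{DM}
P.~Dupuis and G.~S. Medvedev, \emph{The large deviation principle for interacting
dynamical systems on random graphs}, Comm. Math. Phys. \textbf{390} (2022), 545--575;
arXiv:2007.13899.

\bibitem{EFE}
I.~El~Bouchairi, J.~Fadili, and A.~Elmoataz, \emph{Continuum limit of $p$-Laplacian
evolution problems on graphs: $L^q$ graphons and sparse graphs}, arXiv:2010.08697 (2020).

\bibitem{GV}
O.~Gu\'edon and R.~Vershynin, \emph{Community detection in sparse networks via
Grothendieck's inequality}, Probab. Theory Related Fields \textbf{165} (2016),
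1025--1049; arXiv:1411.4686.

\bibitem{KVM}
D.~Kaliuzhnyi-Verbovetskyi and G.~S. Medvedev, \emph{The semilinear heat equation on
sparse random graphs}, arXiv:1605.02114 (2016); SIAM J. Math. Anal. \textbf{49} (2017),
no.~2, 1333--1355.

\bibitem{Med14a}
G.~S. Medvedev, \emph{The nonlinear heat equation on dense graphs and graph limits},
SIAM J. Math. Anal. \textbf{46} (2014), no.~4, 2743--2766.

\bibitem{Med14b}
G.~S. Medvedev, \emph{The nonlinear heat equation on W-random graphs},
Arch. Ration. Mech. Anal. \textbf{212} (2014), no.~3, 781--803.

\bibitem{Med19}
G.~S. Medvedev, \emph{The continuum limit of the Kuramoto model on sparse random graphs},
Commun. Math. Sci. \textbf{17} (2019), no.~4, 883--898; arXiv:1802.03787.

\bibitem{OR}
R.~I. Oliveira and G.~H. Reis, \emph{Interacting diffusions on random graphs with
diverging average degrees: hydrodynamics and large deviations}, J. Stat. Phys.
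\textbf{176} (2019), 1057--1087; arXiv:1807.06898.

\bibitem{ZSD}
E.~J. Zhang, J.~Scott, and Q.~Du, \emph{Graphon limits of graph reaction--diffusion
equations}, arXiv:2604.20984 (2026).

\end{thebibliography}

\end{document}
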